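\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\reals{{\mathbb R}}
\def\cplx{{\mathbb C}}
\def\C{{\cal C}}
\DeclareMathOperator{\Res}{Res}
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title{Incidences between spheres and points on a surface:\\ a short proof without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2016, Sharir and Solomon proved that $n$ spheres in $\reals^3$, and $m$
points on a constant-degree surface that contains no plane or sphere, have
$$
O\left(m^{2/3}n^{2/3}+m^{1/2}n^{7/8}\log^\beta(m^4/n)+m+n\right)
$$
incidences outside certain complete bipartite graphs. These graphs come from
circles on the surface and have $O(m+n)$ vertices in total. Their proof cuts
curves into pseudo-segments, derives a weak bound from the crossing lemma, and
amplifies that bound by a cutting of a four-dimensional dual space.

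We give a short direct proof of the full theorem. We group the points of each
sphere into blocks of constant size, and show that, after a few deletions, the
blocks that share pairs of points form small clusters. Each block is determined
by two of its pairs, and the bound follows by counting pairs. The only tool
from incidence geometry that we quote is polynomial partitioning of a finite
point set.
\end{abstract}

\noindent{\bf Keywords.} Incidences, spheres, algebraic surfaces, lenses,
polynomial partitioning.

\section{Introduction}

\paragraph{Incidences between points and spheres.}
For a set $P$ of $m$ points and a set $S$ of $n$ spheres in $\reals^3$, let
$G(P,S)=\{(p,s)\in P\times S \mid p\in s\}$ be their incidence graph. For a
circle $c$, put $P_c=P\cap c$ and $S_c=\{s\in S\mid c\subset s\}$. Then
$P_c\times S_c\subseteq G(P,S)$, so a single circle can produce $mn$
incidences. The natural goal is therefore to find a few such subgraphs that
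cover all but a few of the incidences.

\paragraph{Background.}
Sharir and Solomon~\cite{SS} achieved this when $P$ lies on a surface of
constant degree. They control the circles on the surface by a lemma of Sharir,
Sheffer, and Zahl~\cite{SSZ}, and project the remaining intersection curves
onto a plane. Three stages follow. First, the curves are cut into
$O(n^{3/2}\log^{O(1)}n)$ pseudo-segments by a theorem of Sharir and
Zahl~\cite{SZ}. That theorem rests on Guth's partitioning for
curves~\cite{Gu}, on the elimination of depth cycles by Aronov and
Sharir~\cite{AS}, and on the tangency bound of Ellenberg, Solymosi, and
Zahl~\cite{ESZ}. Second, Sz\'ekely's crossing-lemma method~\cite{Sze} gives a
weak bound. Third, the weak bound is applied in each simplex of a cutting in a
dual $\reals^4$, with separate arguments for the faces of the simplices and for
the extreme ranges of $m$.

One can instead quote the planar incidence theorem of~\cite{SZ};
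see~\cite{SS,SS2}. However, that theorem is itself proved in three such stages,
and it loses a factor $n^\varepsilon$. We know of no other route to the bound.
The recent results on pseudo-segments in~\cite{CZ,SuZ} concern curves that meet
at most twice, and the interpolation proofs in~\cite{Lew,LQH} concern lines and
two-parameter families. The curves that arise here need not be of either kind.

\paragraph{Main Theorem.}
We write $Z(f)$ for the real zero set of a polynomial $f$, and $\log x$ for
$\max\{1,\log_2x\}$. We give a new proof of the following result.

\begin{theorem}[Sharir and Solomon~\cite{SS}]\label{main}
Let $V=Z(g)\subset\reals^3$, where $g$ has degree at most $D$, and suppose that
$V$ contains no plane and no sphere. Let $P$ be a set of $m$ points of $V$, and
let $S$ be a set of $n$ spheres of arbitrary radii. Then there is a finite set
$\C$ of circles contained in $V$ such that
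$$
G(P,S)=G_0(P,S)\cup\bigcup_{c\in\C}(P_c\times S_c),
$$
where $\sum_{c\in\C}|P_c|=O(m)$, $\sum_{c\in\C}|S_c|=O(n)$, and
\begin{equation}\label{eq:main}
|G_0(P,S)|=O\left(m^{2/3}n^{2/3}+m^{1/2}n^{7/8}\log^\beta(m^4/n)+m+n\right).
\end{equation}
The exponent $\beta$ and the implied constants depend only on $D$.
\end{theorem}

\paragraph{The technique.}
An \emph{arc} of degree at most $d$ is the graph of a smooth function
$y=\varphi(x)$ on an open interval, along which $F=0$ and $F_y\ne0$ for some
irreducible $F\in\reals[x,y]$ of degree at most $d$. In a \emph{family} of arcs
we require that no two of the polynomials $F$ be proportional. A \emph{set of
pieces} is a finite set of compact subarcs of positive length, such that pieces
on the same arc are disjoint. Two pieces are \emph{adjacent} if they have at
least two common points. The \emph{clusters} of a set of pieces are the
connected components of its adjacency graph.

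\begin{theorem}\label{clusters}
For every $d$ there is a $\beta$ with the following property. Let $L$ be a set
of pieces on a family of $n$ arcs of degree at most $d$, and let $t\ge4$. Then
one can delete at most $nt$ pieces so that every cluster of the remaining set
has size at most
$$
\max\left\{1,\ \frac{|L|\log^\beta t}{t^3}\right\}.
$$
\end{theorem}

Cutting into pseudo-segments amounts to insisting on clusters of size one. This
is too expensive when $m$ is small, which is why the earlier proof needs a dual
space. Our observation is that small clusters suffice. Four non-coplanar points
determine a sphere, so a cluster that involves $e$ pairs of points has at most
$e^2$ pieces. This inequality replaces the weak bound, the duality, and the
cutting, and it treats all values of $m$ and $n$ at once.

Theorem~\ref{clusters} is proved below in full, with ideas taken from the
earlier work. Lifting a curve by its slope comes from~\cite{ESZ}. The level
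function and the recursion come from~\cite{AS}, and their application to curves
that meet twice from~\cite{SZ}; see also~\cite{CCZ} for algorithmic uses of
this recursion. Here the recursion stops early, and it partitions only points,
one for each piece. Tangencies need no separate count. Lifted curves in the zero
set are handled by uniqueness for a differential equation, an idea that appears
in other forms in~\cite{ESZ,Za}. Counting pairs and blocks inside the cells of a
planar partition is standard; see~\cite{KMS,So}. Our treatment of circles uses
inversion and the conic at infinity, following~\cite{NS,SSZ}. It is short
because we need it only at regular points of $V$. The projection to the plane
follows~\cite{SS}.

\smallskip

Section~\ref{sec:main} deduces Theorem~\ref{main} from Theorem~\ref{clusters},
and Section~\ref{sec:clusters} proves Theorem~\ref{clusters}.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

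We use the following form of polynomial partitioning, for $k=2$ and $k=3$.

\begin{theorem}[Guth and Katz~\cite{GK}]\label{part}
For every finite $X\subset\reals^k$ and every $r\ge1$, there is a nonzero
polynomial $f$ of degree at most $r$ such that each connected component
(\emph{cell}) of $\reals^k\setminus Z(f)$ contains $O_k(|X|/r^k)$ points of $X$.
\end{theorem}

We also use basic algebraic geometry~\cite{Ha}, and Milnor's bound~\cite{Mi}: a
subset of $\reals^3$ defined by equations of degree at most $j$ has $O(j^3)$
connected components. B\'ezout's theorem has the following consequence for a
family of arcs of degree at most $d$.

\begin{itemize}
\item[(B)] Two arcs have at most $d^2$ common points. For a nonzero
$h\in\reals[x,y]$, at most $\deg h$ of the arcs lie in $Z(h)$, and every other
arc meets $Z(h)$ in at most $d\deg h$ points.
\end{itemize}

In this section the implied constants depend only on $D$. We may assume that
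$g$ is square-free. A point $p\in V$ is \emph{regular} if $\nabla g(p)\ne0$.

\paragraph{Circles through a regular point.}
We first show that \emph{a regular point lies on $O(1)$ circles contained in $V$}.

Move the point to the origin, and rotate and rescale so that
$g=z+g_2+\cdots+g_k$, with $g_i$ homogeneous of degree $i$. Put
$\rho=x^2+y^2+z^2$. The inversion $w\mapsto w/\rho(w)$ takes the circles in
question to distinct lines in $Z(\tilde g)$, where
$$
\tilde g(w)=\rho^k g(w/\rho)=z\rho^{k-1}+g_2\rho^{k-2}+\cdots+g_k .
$$
The leading form $z\rho^{k-1}$ of $\tilde g$ vanishes on the direction of every
line in $Z(\tilde g)$. So all these real lines are horizontal, that is, they
meet the line $\ell$ at infinity of the plane $z=0$.

Suppose that there are infinitely many of them. Then some irreducible complex
factor $u$ of $\tilde g$ vanishes on infinitely many. Since $\rho$ is
irreducible, the leading form of $u$ is, up to a scalar, $z^i\rho^j$ with
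$i\le1$. Let $W$ be the complex projective surface defined by $u$. The lines of
$W$ that meet $\ell$ form a closed subvariety of the Grassmannian, so their
union is Zariski closed~\cite[Lecture~6]{Ha}. This union contains infinitely
many lines, and hence it is all of $W$.

If $j>0$, then $W$ has a point at infinity outside $\ell$. A line of $W$ that
joins this point to $\ell$ lies in the plane at infinity, and so gives a linear
factor of $z^i\rho^j$ other than $z$, which is impossible. Thus $j=0$, and $W$
is a horizontal plane, which is real because it contains a real line. Inverting
back, we find a plane or a sphere in $V$, a contradiction.

So $Z(\tilde g)$ contains finitely many lines. Each has the form
$\{y=ax+b,\ z=c\}$ or $\{x=ay+b,\ z=c\}$. For either form, containment in
$Z(\tilde g)$ is a system of equations of degree less than $2D$ in $(a,b,c)$.
By Milnor's bound there are $O(D^3)$ solutions, as required.

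\paragraph{The complete bipartite graphs.}
Let $\C$ be the set of all circles that contain more than $4D$ points of $P$.
By B\'ezout's theorem they lie in $V$.

For $s\in S$, let $q_s$ be the quadratic polynomial that defines $s$. It is
irreducible and does not divide $g$, so the equations $g=q_s=0$ define a
(possibly empty) complex curve $\Lambda_s$ of degree at most $2D$. This curve
contains at most $D$ circles. Hence $\sum_{c\in\C}|S_c|\le Dn$.

Let $g'$ be the derivative of $g$ in a generic direction. It is coprime to $g$,
so at most $D^2$ circles of $\C$ lie in $Z(g')$, and these contribute at most
$D^2m$ to $\sum_{c\in\C}|P_c|$. Any other $c\in\C$ meets $Z(g')$ in at most $2D$
points, so at least half of the points of $P_c$ are regular. Each regular point
lies on $O(1)$ circles of $\C$, and therefore $\sum_{c\in\C}|P_c|=O(m)$.

Let $G_0=G_0(P,S)$ consist of the incidences that belong to no $P_c\times S_c$
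with $c\in\C$, and put $A_s=\{p\mid(p,s)\in G_0\}$. If $4D+1$ points of $A_s$
were coplanar, they would lie on a circle of $\C$ contained in $s$, contrary to
the definition of $G_0$. Thus:
\begin{itemize}
\item[$(*)$] Among any $4D+1$ points of $A_s$ there are four that are not
coplanar, and $s$ is the only sphere through these four.
\end{itemize}
It remains to bound $|G_0|=\sum_s|A_s|$.

\paragraph{Reduction to plane arcs.}
Rotate the coordinates generically, and let $p^*$ denote the $xy$-projection of
$p$. The points of $P$ now have distinct $x$-coordinates. Moreover, if $p\in P$,
$s\in S$, and $p\notin s$, then the complex line through $p$ parallel to the
$z$-axis misses $\Lambda_s$. Indeed, the directions from $p$ to $\Lambda_s$ form
a set of dimension at most one.

The resultant $R_s=\Res_z(q_s,g)$ is a nonzero real polynomial of degree at most
$2D$. Since $q_s$ is monic in $z$, the complex zero set of $R_s$ is the
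projection of $\Lambda_s$. So, for $p\in P$, we have $R_s(p^*)=0$ if and only if
$p\in s$.

The set $Z(R_s)$ is covered by $O(1)$ vertical lines and $O(1)$ arcs. To see
this, take each irreducible factor $F$ of $R_s$ that involves $y$, and cut
$Z(F)$ along the vertical lines at the real roots of $\Res_y(F,F_y)$. Let
$\gamma_s$ be the arc that contains the most projected points of $A_s$, and put
$Q_s=\{p\in A_s\mid p^*\in\gamma_s\}$. (If there is no arc, put
$Q_s=\emptyset$.) A vertical line contains at most one projected point, so
$|A_s|=O(|Q_s|+1)$.

Discard the spheres with $|Q_s|\le4D$, at a cost of $O(n)$ incidences. The
remaining arcs $\gamma_s$ form a family. Indeed, if the polynomial of $\gamma_s$
divided $R_{s'}$ for some $s'\ne s$, then $Q_s$ would lie on $s'$, contrary
to~$(*)$.

\paragraph{Blocks and pairs.}
Fix $t\ge4$. Apply Theorem~\ref{part} to the projection of $P$, to obtain a
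polynomial $h$ of degree at most $t$ with $O(m/t^2)$ points in each cell.

By (B), at most $t$ arcs lie in $Z(h)$. Each of them has $O(n)$ points in common
with the other arcs, so together they contribute at most $m+O(nt)$ to
$\sum_s|Q_s|$.

Every other arc $\gamma_s$ is cut by $Z(h)$ at $O(t)$ points, into $O(t)$ parts
that each lie in one cell. Within each part, group the points of $Q_s$ from left
to right into disjoint \emph{blocks} of $4D+1$ consecutive points, leaving at
most $4D$ points over. If $N$ is the total number of blocks, then
\begin{equation}\label{eq:blocks}
|G_0|=O(N+nt+m).
\end{equation}
Call a two-element subset of a block a \emph{pair}, and let $E$ be the number of
distinct pairs. The two points of a pair project into the same cell, so
\begin{equation}\label{eq:pairs}
E=O(m^2/t^2).
\end{equation}

\paragraph{Counting within the clusters.}
Each block spans a piece of its arc, from its first projected point to its last.
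Apply Theorem~\ref{clusters} to these $N$ pieces, with the same $t$. After at
most $nt$ deletions, every cluster has size at most
$b=\max\{1,\,Nt^{-3}\log^\beta t\}$.

For a cluster $K$, let $E_K$ be the number of distinct pairs in its blocks. Two
blocks with a common pair span adjacent pieces, so $\sum_KE_K\le E$. By $(*)$,
each block contains two pairs whose union is not coplanar. These two pairs
determine the sphere, and hence the block. Thus $|K|\le E_K^2$. Together with
$|K|\le b$, this gives $|K|\le E_K\sqrt b$. Summing over the clusters, we get
$$
N\ \le\ nt+E\sqrt b\ \le\ nt+E+\sqrt{N\cdot\frac{E^2\log^\beta t}{t^3}}
\ \le\ nt+E+\frac N2+\frac{E^2\log^\beta t}{2t^3}.
$$
With \eqref{eq:blocks} and \eqref{eq:pairs}, this yields
$$
|G_0|=O\left(m+nt+\frac{m^2}{t^2}+\frac{m^4\log^\beta t}{t^7}\right).
$$
Take $t=\max\{4,\ (m^2/n)^{1/3},\ (m^4/n)^{1/8}\}$. Then
$$
\frac{m^2}{t^2}\le nt\le4n+m^{2/3}n^{2/3}+m^{1/2}n^{7/8},\qquad
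\frac{m^4}{t^7}\le m^{1/2}n^{7/8},
$$
and $\log t\le2\log(m^4/n)$. This proves \eqref{eq:main}, and with it
Theorem~\ref{main}. $\Box$

\section{Proof of Theorem~\ref{clusters}}\label{sec:clusters}

In this section the implied constants depend only on $d$.

\paragraph{One partitioning step.}
We claim that there is a constant $C=C(d)\ge1$ for which the following holds.
\emph{For every $r\ge1$, one can delete at most $Cnr^2$ pieces and find disjoint
sets $L_1,L_2,\ldots$ of surviving pieces such that}
\begin{itemize}
\item[(a)] \emph{$|L_i|\le C|L|/r^3$ for each $i$;}
\item[(b)] \emph{$\sum_in_i\le Cnr$, where $n_i$ is the number of arcs that
carry a piece of $L_i$;}
\item[(c)] \emph{any two adjacent survivors belong to a common $L_i$.}
\end{itemize}

Pieces that are adjacent to no other piece can be kept and ignored. So we may
assume that every piece meets another arc. Then, by (B), each arc carries $O(n)$
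pieces.

Lift each arc $y=\varphi(x)$, together with its pieces, to the curve
$(x,\varphi(x),\varphi'(x))$ in $\reals^3$. Mark one point on each lifted piece,
with all marks distinct. Apply Theorem~\ref{part} to the marks, to obtain a
polynomial $f$ of degree at most $r$, which we may take to be square-free. On an
arc with polynomial $F$ we have $\varphi'=-F_x/F_y$. Applying B\'ezout's theorem
to $F$ and $F_y^{\deg f}f(x,y,-F_x/F_y)$, we see that each lifted arc either
lies in $Z(f)$ or meets it in $O(r)$ points.

Put $\Delta=\Res_z(f,f_z)$, or $\Delta=f$ if $f$ does not involve $z$. Since $f$
is square-free, $\Delta$ is a nonzero polynomial in $x,y$, of degree $O(r^2)$.
Outside $Z(\Delta)$, the polynomial $z\mapsto f(x,y,z)$ has constant degree and
only simple roots. Hence, near each point outside $Z(\Delta)$, its real roots
are given by a fixed number of smooth functions
$\zeta_1(x,y)<\zeta_2(x,y)<\cdots$.

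Delete every piece that meets $Z(\Delta)$, and every piece whose lift meets
$Z(f)$ without lying in it. By (B), only $O(r^2)$ arcs lie in $Z(\Delta)$, and
each of them loses $O(n)$ pieces. Every other arc loses $O(r^2)$ pieces. So we
have deleted $O(nr^2)$ pieces.

Let $L_i$ be the set of survivors whose lifts lie in the $i$-th cell of $f$.
Then (a) holds by the choice of $f$, and (b) holds because each lifted arc
visits $O(r)$ cells.

\paragraph{Adjacent survivors lie in the same cell.}
For $(x,y)\notin Z(\Delta)$, define the \emph{level} of $(x,y,z)$ to be the
number of roots $\zeta_j(x,y)$ smaller than $z$, plus $\frac12$ if $z$ is itself
a root. The level is nondecreasing in $z$. The lift of a survivor either avoids
$Z(f)$ or lies in $Z(f)$. In both cases the level is constant along it, because
the roots are distinct and continuous.

Take two adjacent survivors, on the arcs $y=\varphi(x)$ and $y=\psi(x)$. Let
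$x_1<x_2$ be the abscissae of two consecutive common points, and assume that
$\varphi>\psi$ on $(x_1,x_2)$. Then
$$
\varphi'(x_1)\ge\psi'(x_1)\qquad\text{and}\qquad\varphi'(x_2)\le\psi'(x_2).
$$
So the level of each lift is at least that of the other, and the two levels are
equal.

If the common level were $j-\frac12$, then $\varphi$ and $\psi$ would both solve
the differential equation $y'=\zeta_j(x,y)$ on some interval $[x_1,x_1+\delta)$,
with the same value at $x_1$. Since $\zeta_j$ is smooth, they would coincide
there, which is false. So the level is an integer. This means that both lifts
avoid $Z(f)$, and so does the vertical segment that joins them above
$(x_1,\varphi(x_1))$. Hence they lie in the same cell. This proves (c), and the
claim.

\paragraph{The recursion.}
Put $t_0=(8C)^3$, and choose $\beta$ so that $2^\beta\ge t_0^3$ and
$(3/2)^\beta\ge8C^4$. We prove the theorem by induction on $\lfloor t\rfloor$.
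If $4\le t\le t_0$, then $\log^\beta t\ge t^3$, and nothing has to be deleted.

If $t>t_0$, put $r=t^{1/3}$ and $t'=t/(2Cr)$, so that
$4\le t'\le t^{2/3}\le t-1$. Apply the claim, and then apply the induction
hypothesis, with parameter $t'$, to each $L_i$ on its $n_i$ arcs. By (b), the
number of deleted pieces is at most
$$
Cnr^2+t'\sum_in_i\ \le\ Cnt^{2/3}+\frac{nt}2\ \le\ nt .
$$
By (c), a remaining cluster with more than one piece lies in a single $L_i$.
By (a), its size is at most
$$
\frac{C|L|}{r^3}\cdot\frac{\log^\beta t'}{(t')^3}
\ \le\ 8C^4\left(\frac23\right)^\beta\frac{|L|\log^\beta t}{t^3}
\ \le\ \frac{|L|\log^\beta t}{t^3}.
$$
This finishes the induction. $\Box$

\section{Discussion}

Once the plane arcs have been constructed, the spheres enter the proof only
through the inequality $|K|\le E_K^2$. We close with two comments.

\smallskip

\noindent(i) The same count applies to $n$ distinct irreducible plane curves of
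bounded degree with $k\ge2$ degrees of freedom, meaning that any $k$ of the $m$
given points lie on $O(1)$ of the curves. Use blocks of $k$ points. A graph with
$e$ edges has $O(e^{k/2})$ cliques of size $k$, so $|K|=O(E_K^{k/2})$, and
$N\le nt+O(Eb^{1-2/k})$. The number of incidences is therefore
$O(m+nt+m^2/t^2+m^kt^{3-5k/2}\log^{O(1)}t)$ for every $t\ge4$. Balancing the
terms gives
$$
O\left(m^{\frac{2k}{5k-4}}n^{\frac{5k-6}{5k-4}}\log^{O(1)}(m^k/n)
+m^{2/3}n^{2/3}+m+n\right).
$$
These are the exponents of~\cite{SZ}. There the curves are assumed to belong to
a $k$-dimensional algebraic family, and the bound has a factor $n^\varepsilon$
in place of the logarithm.

\smallskip

\noindent(ii) The logarithm in \eqref{eq:main} comes only from the constant
factor lost in each of the $O(\log\log t)$ rounds of Section~\ref{sec:clusters}.
We do not know whether Theorem~\ref{clusters} holds with clusters of size
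$O(1+|L|/t^3)$. If it does, then Theorem~\ref{main} holds with $\beta=0$.

\end{document}
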